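# Restless bandits without ergodicity assumptions: the exact many-arm limit and its sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the many-arm limit of the average-reward restless bandit problem in continuous time, with no assumption on the finite-state arms. The limit is in general given neither by Whittle's relaxation nor by the fluid control problem. It is given by the fluid problem with one additional linear constraint. An explicit policy attains it with error $O(\sqrt{\log N/N})$ per arm, and this rate cannot be improved. The bound is non-asymptotic and allows all arms to differ. For populations with arrivals and departures, we find the exact stability threshold and a stable, asymptotically optimal policy, and we disprove a stability conjecture of Verloop.

## 1. Introduction

In Whittle's restless bandit problem [1], $N$ controlled Markov chains share a budget that must be respected at every instant. The central asymptotic question is what long-run reward can be earned when $N$ is large, and by which policy.

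**Previous results.** Gaps below are per arm.

- Weber and Weiss [2] proved Whittle's index policy asymptotically optimal under ergodicity and a global attractor hypothesis.
- Verloop [3] extended this to LP-priority policies, several classes and arrivals, keeping the attractor hypothesis. She asked for optimal policies without it and for weighted actions. With arrivals her theorem also assumes stability and uniform integrability, and she conjectured that some LP-priority policy is stable.
- Hong, Xie, Chen and Wang removed the attractor hypothesis for fixed populations. They obtained a gap $O(N^{-1/2})$ for unichain arms in continuous time [4], and under an aperiodic unichain condition in discrete time [5].
- The same rate holds for heterogeneous arms under mixing assumptions [6]. Faster rates hold under nondegeneracy and local stability [7, 8].
- The weakest hypotheses I know are those of Yan [9] and of Goldsztajn and Avrachenkov [10]. They obtain a gap $o(1)$ when an optimal LP equilibrium can be approached from every population state. This covers some multichain models.

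Each of these theorems gives conditions under which a known relaxation is tight. The following example shows why conditions were needed.

**Example.** A *calm* arm becomes *critical* at rate 1. A critical arm becomes calm at rate 1 if active, and dies at rate 1 if passive. Living arms earn reward 1. All arms start calm, and at most $0.6N$ may be active.

On average at most half the arms are critical. So Whittle's relaxation, its multichain refinement [9, 11] and the fluid control problem all have value $N$. The true value is $\lfloor 0.6N\rfloor$, because sooner or later all living arms are critical together.

**What is new.** We show that the effect of all such rare events, in every model, is captured by a single linear inequality. This gives:

1. The exact limit and an asymptotically optimal policy for arbitrary arms with weighted actions (Theorem 1), with linear programs for the limit (Theorem 2).
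2. The sharp general convergence rate $\sqrt{\log N/N}$ (Theorem 3).
3. The same formula in discrete time for lazy arms, and NP-hardness for periodic arms (Theorem 4).
4. A solution of Verloop's model with arrivals and positive costs, and a counterexample to her conjecture (Theorem 5 and Proposition 6).

As in [3], there is one budget and it is an upper bound. Several budgets and equality constraints are not treated here. Under their own hypotheses, [4–8] have better rates in $N$ than Theorem 1.

The proof borrows virtual arms from [4], and the idea of gradually enlarging a set of well-behaved arms from [5]. End components and safety games are standard tools; see [12].

## 2. Model and main results

Let $S$ be a finite state set. Each state has a finite set of actions, including a *passive* action $0$. A state–action *pair* $(s,a)$ has a reward $r(s,a)\in[0,1]$ and a weight $w(s,a)\in[0,1]$, with $w(s,0)=0$.

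Each of the $N$ arms has an independent rate-1 Poisson clock. At a *tick* of its clock, the arm jumps according to $P(\cdot\mid s,a)$. Any finite-rate model takes this form after rescaling time. Heterogeneous arms are included by letting $S$ be a disjoint union. Initially $x^0(s)$ arms are in state $s$.

A policy is nonanticipating, may randomize, and must keep the total weight at most $B>0$ at all times. Let $R(t)$ be the total reward rate, and
$$\mathrm{OPT}=\sup_{\text{policies}}\ \limsup_{T\to\infty}\frac1T\int_0^T\mathbb E R(t)\,dt .$$

For a vector $y$ indexed by pairs, write
$$\bar y(s)=\sum_a y(s,a),\qquad (yQ)(s')=\sum_{s,a}y(s,a)P(s'\mid s,a)-\bar y(s').$$
An *equilibrium* is a vector $z\ge0$ with $zQ=0$. A *trajectory* is a measurable function $y(t)\ge0$ such that, for almost every $t$,
$$\bar y(t)=x(t):=x^0+\int_0^t y(u)Q\,du .$$

### Components and reserves

An *end component* is a nonempty set of states, with a nonempty set of actions at each, that is closed and strongly connected under those actions. The maximal end components have disjoint state sets, which we call *components*. A pair $(s,a)$ is *internal* if $s$ lies in a component $E$ and $P(E\mid s,a)=1$. All other pairs are *leaky*.

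The **reserve** of a state $s$ in a component $E$ is
$$\rho(s)=\min_\sigma\ \max\{w(s',\sigma(s')):\ s'\text{ is reachable from }s\text{ under }\sigma\}.$$
Here $\sigma$ chooses one internal action at each state of $E$, and $s$ counts as reachable from itself. Thus $\rho(s)$ is the peak capacity needed to keep an arm in $E$ with certainty. Put $\rho=0$ outside the components, and write $\rho\cdot z=\sum_s\rho(s)\bar z(s)$.

A **plan with budget $B$** is a trajectory $y$ and an equilibrium $z$ such that
$$w\cdot y(t)\le B\ \text{ for a.e. }t,\qquad \bar z(E)=\lim_{t\to\infty}x(t)(E)\ \text{ for every component }E,$$
$$w\cdot z\le B,\qquad \boxed{\rho\cdot z\le B.}$$
Let $v=v(x^0,B)$ be the supremum of $r\cdot z$ over all plans. The boxed *reserve constraint* is the new ingredient.

### A time scale

Let $\tau\ge2$ be an integer with the following two properties for a single unconstrained arm.

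- **(T1)** From every state and under every policy, the expected total time spent in leaky pairs is at most $\tau$.
- **(T2)** From every state of a component $E$, some policy using only internal pairs has $\mathbb P(X(\tau)=s')\ge1/\tau$ for all $s'\in E$.

These are not assumptions. Suppose at most $d$ states are reachable from any one state, and let $q$ be the least positive transition probability. Then $\tau=\lceil3(d/q)^d\rceil$ works, as shown in Section 3.

**Theorem 1.** There is an absolute constant $C$ such that the following holds for every instance and every $\delta\in(0,1]$. We have $\mathrm{OPT}\le v$, and the policy of Section 4 satisfies
$$\liminf_{t\to\infty}\mathbb E R(t)\ \ge\ \Big(1-C\sqrt{\frac{\log(N\tau/\delta)}{B}}\Big)\,v-\delta .$$

In the classical scaling, the arm model is fixed, $x^0=Nx$ and $B=\alpha N$. Since $v$ is homogeneous of degree one,
$$\mathrm{OPT}/N=v(x,\alpha)-O\big(\sqrt{\log N/N}\big).$$
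This conclusion extends to rewards or costs of any sign by an affine change of $r$. Theorem 1 also applies far outside this scaling: the budget need only be large compared with $\log(N\tau/\delta)$.

If each arm can reach only one component, as for unichain or weakly communicating arms, that component is closed. Then $\rho=0$ on it, and $v$ is Whittle's bound. In general, $v$ is evaluated as follows.

**Theorem 2.**

(a) If all arms start in components and $\rho\cdot x^0\le B$, then
$$v=\max\{r\cdot z:\ z,u\ge0,\ zQ=0,\ \bar z=x^0+uQ,\ w\cdot z\le B,\ \rho\cdot z\le B\}.$$
This is the multichain LP of [11] with one extra constraint.

(b) For every instance and $\eta\in(0,1]$, a plan with budget $B+\eta$ and reward at least $v-\eta$ can be obtained from one linear program. Its size is polynomial in the number of pairs, $N$, $\tau$ and $1/\eta$.

**Theorem 3.** There is a fixed four-state, two-action model with unit activation weight such that, for $B=N/2$ and all large even $N$,
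$$v=N/2,\qquad \mathrm{OPT}\le N/2-\tfrac1{10}\sqrt{N\log N}.$$

## 3. Preliminaries and the upper bound

**Existence of $\tau$.** Under a stationary deterministic policy, every recurrent class is an end component. A recurrent class is entered within $d$ ticks with probability at least $q^d$, so the expected leaky time is at most $dq^{-d}$. Such policies maximize the discounted leaky time for every discount rate. Letting the rate tend to zero proves (T1).

For (T2), choose a target uniformly in $E$ and use actions along shortest internal paths to it. In the last unit of time, the arm follows exactly such a path with probability at least $e^{-1}q^d/(d-1)!$. Hence every state of $E$ has probability at least $q^d/(e\,d!)\ge1/\tau$.

**Three operations.** These apply to an arm in a component $E$, and use only internal pairs.

- To *hold* an arm at state $s$, run a minimizer $\sigma$ from the definition of $\rho(s)$. From then on, its weight and its reserve are at most $\rho(s)$.
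- To *steer* an arm to a target in $E$, repeat the policy of (T2) until arm and target coincide at the end of an attempt. The target may be a fixed state or an independently moving chain. Steering takes mean time at most $\tau^2$. From the middle of an attempt, the mean remaining time is at most $2\tau^2$.
- To *park* an arm, steer it to a state of reserve $b(E):=\min_{s\in E}\rho(s)$ and hold it.

**Equilibria.** Given an equilibrium $z$, let an arm draw action $a$ with probability $z(s,a)/\bar z(s)$ after each tick. Each tick preserves the measure $z$ on pairs. By (T1), $z$ is therefore supported on internal pairs. Its restriction to each component is again an equilibrium.

**Trajectories.** The expected pair counts under any policy form a trajectory.

Conversely, every trajectory $y$ is realized by independent arms that use action $a$ in state $s$ at time $t$ with probability $y(t)(s,a)/x(t)(s)$. To implement this, each arm draws a uniform variable at time 0 and after each tick, and uses it to select its actions until the next tick. The expected state counts solve the same linear differential equation as $x$, so they equal $x$.

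By (T1), each arm has finitely many leaky ticks. It therefore ends in a *final component*, and the limits $\lim_t x(t)(E)$ exist.

**Lemma A.** Let $Z$ be a probability law on configurations $(s_i)_{i\le N}$ together with feasible action vectors $(a_i)_{i\le N}$. Suppose $Z$ satisfies the balance equations of the $N$-arm system. Then $\sum_i\rho(s_i)\le B$ throughout the support of $Z$.

*Proof.* The one-arm marginals of $Z$ are equilibria, so only internal pairs occur in the support. The balance equations also make the support closed: starting from a supported configuration and action vector, any possible jump of one arm leads to a configuration in the support.

For a component $E$ and $c>0$, define $W^0=E$ and
$$W^{k+1}=\{s\in W^k:\ \text{some }a\text{ has }w(s,a)<c\text{ and }P(W^k\mid s,a)=1\}.$$
These sets stabilize at a set on which $\rho<c$. Give the states of $W^k\setminus W^{k+1}$ the *$c$-rank* $k$. Every state with $\rho\ge c$ has a $c$-rank. At a ranked state, every internal action of weight less than $c$ can lead to a state of smaller $c$-rank.

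Fix a supported configuration and put $c_i=\rho(s_i)$. Repeat the following step. Choose a supported action vector for the current configuration, and if some arm $i$ has weight less than $c_i$, move that arm to a state of smaller $c_i$-rank.

The configuration stays in the support and the ranks decrease, so the procedure stops. At that point a feasible action vector gives each arm $i$ weight at least $c_i$. Hence $\sum_i c_i\le B$. ∎

**Proof that $\mathrm{OPT}\le v$.** Fix a policy and let $y$ be its trajectory. Take a sequence of horizons attaining its upper average reward. Pass to a subsequence along which the time-averaged joint law of configurations and actions converges.

The limit $Z$ satisfies the balance equations. Let $z$ be the sum of its one-arm marginals. Then $(y,z)$ is a plan, with the reserve constraint supplied by Lemma A, and $r\cdot z$ is the policy's upper average reward. ∎

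Applied to the all-passive policy, this argument gives a plan with budget 0. Mixing any plan with that one shows
$$v(x^0,B)\ \ge\ \frac{B}{B+\eta}\,v(x^0,B+\eta).\tag{1}$$

## 4. The policy

There are two difficulties. First, a trajectory may have to pass through states where the reserves exceed the budget. An overflow there can cause permanent damage, so this stage must end in polynomial time. Second, overflows are certain to occur in the infinite time that follows, and they must then be harmless.

### 4.1 Finishing the transient in polynomial time

**Lemma B.** Let $(y,z)$ be a plan with budget $B'$. Let $\eta\in(0,1]$ and $T=8\tau^3N^2/\eta^2$. The arms can be run independently, ignoring the hard budget, so that arm $i$ is parked from a random time $\theta_i$ in a random component $F_i$, and:

1. $\sum_i\mathbb P(F_i=E)=\bar z(E)$ for every component $E$;
2. $\sum_i\mathbb P(\theta_i>T)\le\eta$;
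3. the expected total weight is at most $B'+\eta$ at almost every time.

*Proof.* Arm $i$ follows the policy realizing $y$ until an independent time $U_i$, uniform on $[0,T]$. It then runs through the rest of that policy at an accelerated pace, as follows.

Consider a simulated continuation of the policy. Sample the time and pair $(s',a')$ of its next leaky tick, or the event that there is none. Do not sample the outcome of that tick.

- If there is such a tick, then $s'$ is the arm's present state or lies in the same component. Steer the real arm to $s'$ if necessary, and play $a'$ until its next tick. Use the real outcome as the outcome of the simulated tick, and repeat.
- If there is none, park the arm in its present component, which is $F_i$.

The simulation has the law of the original policy. So $F_i$ is distributed as the original final component and is independent of $U_i$. This proves claim 1.

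By (T1), the expected number of leaky ticks is at most $\tau$. Therefore
$$\mathbb E[\theta_i-U_i\mid U_i]\le\tau(\tau^2+1)+\tau^2\le2\tau^3 .$$
Put $\ell=4\tau^3N/\eta$. For every $t$,
$$\mathbb P(U_i\le t<\theta_i)\le\mathbb P(t-\ell<U_i\le t)+\mathbb P(\theta_i-U_i>\ell)\le\frac{\ell}{T}+\frac{2\tau^3}{\ell}=\frac\eta N.\tag{2}$$
Taking $t=T$ proves claim 2.

Finally, $\sum_i\mathbb E\,b(F_i)\le\rho\cdot z\le B'$. With $\beta=\min(t/T,1)$, the expected total weight at time $t$ is at most
$$(1-\beta)\,w\cdot y(t)+\eta+\beta\sum_i\mathbb E\,b(F_i)\le B'+\eta.\qquad∎$$

### 4.2 Construction

Take a plan $(y,z)$ with $r\cdot z\ge v-\delta/4$. We allow it budget $B+1$, so that the plans of Theorem 2(b) can be used. Set
$$K=N\tau/\delta,\qquad \varepsilon=C\sqrt{\log K/B},\qquad \eta=1/\lceil4N/\delta\rceil .$$
If $\varepsilon\ge1$, the all-passive policy suffices. Otherwise $\varepsilon B\ge C^2\log2\ge10$, provided $C\ge4$.

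*Discard* each arm independently with probability $\varepsilon$. Discarded arms stay passive forever. A primed sum runs over the retained arms.

Let $\Sigma$ be a sum of independent $[0,1]$-valued variables with mean at most $(1-\varepsilon)(B+2)$. This mean is at least $\varepsilon B/2$ below $B-3$, so Chernoff's bound gives
$$\mathbb P(\Sigma>B-3)\le p:=e^{-\varepsilon^2B/8}=K^{-C^2/8}.\tag{3}$$

**Phase I, on $[0,T]$.** Run the retained arms as in Lemma B. Whenever the prescribed total weight exceeds $B$, keep all arms passive instead.

Declare *failure* if a tick occurs at such a moment. Also declare failure if, at time $T$, some retained arm is not parked or $\sum_i' b(F_i)>B-3$. After failure, stay passive forever.

Until failure, the real states coincide with those of the independent arms of Lemma B. Ticks occur at total rate $N$, so (3) gives
$$\mathbb P(\text{failure})\le NTp+\eta+p.\tag{4}$$
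For the analysis, $F_i$ and the virtual arms below are defined from those independent arms even when failure occurs.

**Phase II, after time $T$.** Give arm $i$ a *virtual arm* $Y_i(t)$. This is the stationary chain on pairs associated with the normalized restriction of $z$ to $F_i$. Its unconditional law $z_i$ satisfies $\sum_i z_i=z$.

An arm *follows* $Y_i$ if it is in the same state and uses the same action. While it follows, its own ticks and jumps drive $Y_i$. At other times $Y_i$ is simulated. Virtual arms are never reset, so they are independent stationary processes, whatever the real arms do.

Write $b_i=b(F_i)$. Number the arms so that $w\cdot z_i-\mathbb E b_i$ is nondecreasing in $i$. Then
$$k\longmapsto\sum_{i\le k}w\cdot z_i+\sum_{i>k}\mathbb E b_i$$
is convex. It is at most $B+1$ at $k=0$ and at $k=N$, and hence for every $k$.

Say that the *alarm is on* at time $t$ if any of the following $N+2$ sums exceeds $B-3$:
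$$\sum_i{}'\rho(Y_i(t)),\qquad\quad \sum_{i\le k}{}'w(Y_i(t))+\sum_{i>k}{}'b_i\quad(0\le k\le N).\tag{5}$$
By (3), the alarm is on at any given time with probability at most $(N+2)p$.

The policy cycles through three steps, applied to the retained arms.

1. **Wait.** All arms are parked. Wait until the alarm is off.
2. **Join.** In increasing order of $i$, one arm at a time, steer arm $i$ to the state of $Y_i$ and then let it follow $Y_i$. When all have joined, keep following. Go to step 3 as soon as the alarm turns on, even if the joining is unfinished.
3. **Retreat.** Hold every unparked arm from its present state. Park these arms one at a time, ignoring the alarm. Return to step 1.

### 4.3 Feasibility

In step 1 the total weight is at most $\sum'b_i\le B-3$. In step 2 it is at most one of the sums in (5), plus 1 for the arm being steered.

Consider the start of step 3. One virtual arm has just jumped, so $\sum'\rho(Y_i)\le B-2$. A follower is now held with weight at most $\rho(Y_i)$. A parked arm has weight at most $b_i\le\rho(Y_i)$. The arm that was being steered, if any, has weight at most 1. These bounds sum to at most $B-1$.

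Parking an arm can only lower its bound, and the one arm being steered adds at most 1. So the budget always holds. Only internal pairs are used, so no retained arm ever leaves $F_i$.

### 4.4 Reward

Let $H=4N\tau^2/\eta$ and $t\ge T+H$. Each virtual tick preserves the stationary law. Hence the alarm is on somewhere in $[t-H,t]$ with probability at most $(1+NH)(N+2)p$.

Suppose there was no failure. Consider the first time from $t-H$ onward at which either the alarm is on or all retained arms follow. At most $2N$ steering operations precede it, each with conditional mean duration at most $2\tau^2$. By Markov's inequality, this time exceeds $t$ with probability at most $\eta$.

Together with (4), this shows that all retained arms follow at time $t$, except with probability at most
$$2\eta+p\,[\,NT+1+(1+NH)(N+2)\,].$$
We have $K\ge2$, and each of $N$, $T$, $H$ and $1/\delta$ is bounded by an absolute power of $K$. So for a large absolute constant $C$, this probability is at most $3\delta/(4N)$.

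The retained virtual arms have expected total reward $(1-\varepsilon)\,r\cdot z$. Therefore
$$\mathbb E R(t)\ge(1-\varepsilon)\,r\cdot z-3\delta/4\ge(1-\varepsilon)v-\delta .$$
This proves Theorem 1. ∎

**Remark.** Some dependence on $\tau$ is necessary. In the example of Section 1, let dead arms revive at a small rate $q$. Then $\rho=0$ and $v=N$. For fixed $N$, as $q\to0$, limits of balanced laws are balanced for the original example. Lemma A then gives $\limsup_{q\to0}\mathrm{OPT}\le0.6N$.

## 5. Proof of Theorem 2

**(a)** The cone $\mathcal K=\{uQ:u\ge0\}$ is closed. It contains $e_{s'}-e_s$ whenever $s$ and $s'$ share a component: take $u$ to be the occupation measure of steering from $s$ to $s'$.

For any plan, $x(t)-x^0\in\mathcal K$. A limit point of $x(t)$ is supported on the components and has the same component masses as $\bar z$. Hence $\bar z-x^0\in\mathcal K$, and $v$ is at most the LP value.

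Conversely, let $(z,u)$ be feasible and put $m=\bar z+\bar u$. Consider this single-arm routine. In state $s$, stop with probability $\bar z(s)/m(s)$. With probability $u(s,a)/m(s)$, play $a$ until the next tick and repeat.

If $G$ is the routine's substochastic transition matrix, the constraint reads $m=x^0+mG$. So the expected visit counts $\sum_k x^0G^k$ are at most $m$. The routine therefore stops in finite mean time, and the expected stopping counts are at most $\bar z$. Both have total mass $N$, so they are equal.

Now hold each arm until an independent uniform time in $[0,T']$. Then steer it back to its initial state, run the routine, and park it. The expected total weight is at most $B+o(1)$ as $T'\to\infty$, uniformly in time, by the calculation in Lemma B. So $z$ belongs to a plan with budget $B+o(1)$, and (1) gives $v\ge r\cdot z$.

**(b)** Let $\kappa$ be a small absolute multiple of $\eta$. Put $T=8\tau^3N^2/\kappa^2$, $J=\lceil NT^2/\kappa\rceil$ and $h=T/J$. Maximize $r\cdot z$ over nonnegative $x_0,\dots,x_J$, $y_0,\dots,y_{J-1}$ and $z$, subject to
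$$x_0=x^0,\quad x_{k+1}=x_k+h\,y_kQ,\quad \|\bar y_k-x_k\|_1\le2Nh,\quad w\cdot y_k\le B+\kappa,$$
$$\rho\cdot x_J\le B+\kappa,\qquad \sum_E|x_J(E)-\bar z(E)|\le2\kappa,$$
$$\|z\|_1=N,\quad zQ=0,\quad w\cdot z\le B,\quad\rho\cdot z\le B.$$

Given any plan, apply Lemma B with $\eta=\kappa$ and average the resulting trajectory over intervals of length $h$. This gives a feasible point with the same $z$. So the LP value is at least $v$.

Conversely, take a feasible point. On the $k$th interval, use the action probabilities of $y_k$, with generator $Q_k$. Since $\|e^{hQ_k}-I-hQ_k\|\le2h^2$ as an operator on $\ell^1$,
$$\|x_ke^{hQ_k}-x_{k+1}\|_1\le6Nh^2 .$$
Stochastic matrices are $\ell^1$ contractions, so the accumulated error is at most $6NhT\le6\kappa$.

After time $T$, hold every arm that is in a component. Keep each other arm passive until it enters a component, and then hold it. The resulting trajectory has weight at most $B+O(\kappa)$. Its final component masses are within $O(\kappa)$ of those of $z$ in $\ell^1$.

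Rescale $z$ on each component to match these masses, using any equilibrium of $E$ when $\bar z(E)=0$. This changes $w\cdot z$, $\rho\cdot z$ and $r\cdot z$ by $O(\kappa)$, and gives the required plan. ∎

## 6. Proof of Theorem 3

Take the calm, critical and dead states of Section 1, and add a *productive* state. An active calm arm is additionally *converted* at rate 1. It then becomes productive or dead, with probability $1/2$ each. A productive arm stays productive while active and dies at rate 1 while passive.

Only productive arms earn reward, at rate 1. Initially half the arms are calm and half are critical. Rescaling time puts this model in the form of Section 2.

**The value of $v$.** The productive state has reserve 1, so $v\le B=N/2$.

For the reverse inequality, always activate critical and productive arms. From an independent uniform time in $[0,T']$ onward, activate each arm when calm as well. The mean weight per arm is $1/2$ before this time and $1/2$ after conversion. As in (2), the probability of being between the two tends to zero uniformly as $T'\to\infty$. Half the mass ends productive, so (1) gives $v=N/2$.

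**An inequality for every policy.** Let $D_1(t)$ and $D_2(t)$ count deaths of passive critical arms and of passive productive arms. Put $\Lambda=D_1+2D_2$. Let $\mu(t)$ be the number of passive arms in these two states. This is the intensity of $D_1+D_2$.

Let $\Gamma(t)$ count conversions. Its intensity $A(t)$ is the number of active calm arms. Let $L(t)$ be the number of successful conversions minus the number of failed ones. It is a martingale with $\mathbb EL^2=\mathbb E\Gamma$.

The state counts satisfy
$$X_{\rm prod}=(\Gamma+L)/2-D_2,\qquad X_{\rm crit}+X_{\rm calm}=N-\Gamma-D_1.$$
In particular,
$$\mathbb EX_{\rm prod}(t)\le\tfrac12\big(N-\mathbb E\Lambda(t)\big).\tag{6}$$
The budget gives $X_{\rm crit}+X_{\rm prod}-\mu+A\le N/2$, that is,
$$2\mu\ge2A+(X_{\rm crit}-X_{\rm calm})+L-\Lambda .$$

Drive the calm and critical states by independent spins $\xi_i(t)\in\{\pm1\}$ that flip at rate 1 forever, with $+1$ meaning critical. A passive critical arm dies when its spin flips. Put $\Xi=\sum_i\xi_i$. Its law does not depend on the policy, and $\mathbb E\,\Xi(t)=0$.

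Let $t_i$ be the time at which arm $i$ leaves the calm and critical states. Whether it dies or is converted, $\xi_i(t_i)=-1$. Define
$$M(t)=\sum_{i:\,t_i\le t}\big(\xi_i(t)+e^{-2(t-t_i)}\big)=\sum_i\int_0^t\mathbf 1_{\{t_i<u\}}\,e^{-2(t-u)}\,dm_i(u),$$
where $dm_i=d\xi_i+2\xi_i\,dt$. The $m_i$ are orthogonal martingales with predictable variation $4t$. Hence
$$\mathbb EM(t)=0,\qquad \mathbb EM(t)^2\le\mathbb E[\Gamma(t)+D_1(t)].$$
Also $X_{\rm crit}-X_{\rm calm}\ge\Xi-M$. Therefore
$$2\mu\ge2A+\Xi-M+L-\Lambda.\tag{7}$$

**The loss is large.** Put $k=\frac15\sqrt{\log N}$, and suppose that $\mathbb E\Lambda(\infty)\le k\sqrt N$. Then
$$\mathbb E\int_0^\infty\mu\,dt\le k\sqrt N.\tag{8}$$
All estimates below are uniform over policies.

Let $T=N^{1/4}$ and $I=[\log N,\log N+T]$. Taking expectations in (7) and integrating gives $\mathbb E\Gamma(t)=O(kN^{3/4})$ for $t\in I$. By Chebyshev's inequality,
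$$\mathbb P\big(|M(t)-L(t)|>\sqrt N\big)=O(kN^{-1/4}),\qquad t\in I.\tag{9}$$

With probability $1-O(1/N)$, the spins agree on $I$ with a stationary copy. For that copy, the binomial moderate deviation estimate gives
$$p_0:=\mathbb P\big(\Xi\ge(2k+2)\sqrt N\big)=N^{-2/25+o(1)}.$$
The spin system is reversible with spectral gap 2. So the time it spends in this event during $I$ has mean $p_0T$ and variance at most $p_0T$. Since $p_0T\to\infty$, that time is at least $p_0T/2$ with probability $1-o(1)$.

By (9), with probability $1-o(1)$, the time in $I$ at which $|M-L|>\sqrt N$ is at most $p_0T/4$. By Markov's inequality, $\Lambda(\infty)\le2k\sqrt N$ with probability at least $1/2$.

When all three events occur, (7) gives $2\mu\ge\sqrt N$ for a total time of at least $p_0T/4$. Thus
$$\mathbb E\int_0^\infty\mu\,dt\ge\big(\tfrac1{16}-o(1)\big)\,p_0T\sqrt N .$$
Since $p_0T=N^{17/100+o(1)}$, this contradicts (8) for large $N$. So every policy has $\mathbb E\Lambda(\infty)>k\sqrt N$, and (6) completes the proof. ∎

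## 7. Discrete time

Now let all arms jump simultaneously at integer times. Trajectories satisfy $x(t+1)=x(t)+y(t)Q$. In the definition of a plan, replace the reserve constraint by
$$\rho^+\cdot z\le B,\qquad \rho^+(s,a)=\max\{\rho(s'):P(s'\mid s,a)>0\}.$$
Call the arms *lazy* if $P(s\mid s,a)>0$ for all pairs.

**Theorem 4.**

(a) Theorems 1 and 2(b) hold in discrete time for all lazy arms.

(b) Without laziness, it is NP-hard to approximate $\lim_N\mathrm{OPT}/N$ within some absolute constant, even for deterministic arms.

*Proof.* (a) The same $\tau$ works. For (T2), during the last $d$ steps the arm can follow a shortest path to its target and then stay there.

Laziness allows one arm to move while all the others stay still, so Lemma A holds unchanged. From any supported configuration and action vector, all arms can jump together to successors of largest reserve. Lemma A applied to the resulting configuration gives $\sum_i\rho^+(s_i,a_i)\le B$. Hence $\mathrm{OPT}\le v$.

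In Lemma B, take $1/\eta$ to be an integer and $U_i$ uniform on $\{1,\dots,T\}$. The proof is unchanged, because $\rho^+\ge\rho$. In Phase I, declare failure as soon as the prescribed weight exceeds $B$.

In (5), replace $\rho$ by $\rho^+$, and test the alarm before acting. If the alarm turns on at time $t$, then
$$\sum{}'\rho(Y_i(t))\le\sum{}'\rho^+(Y_i(t-1))\le B-3.$$
This replaces the only use of the fact that arms jump one at a time. All the probability estimates remain valid.

For Theorem 2(b), take $1/\kappa$ to be an integer, $h=1$, $J=T$ and $\bar y_k=x_k$, and use the new reserve constraint on $z$. There is then no discretization error.

(b) By the PCP theorem [13], there is a rational $\gamma<1$ for which the following is NP-hard: distinguish satisfiable 3-CNF formulas from those in which every assignment satisfies at most a fraction $\gamma$ of the clauses.

We use the prime-cycle encoding of Stockmeyer and Meyer [14]. Let variable $j$ be true at time $t$ when the $j$th prime divides $t$. For each clause, make an arm that counts time modulo the product of its variables' primes. The arm earns 1 while alive, and dies if it is passive at a time when its clause is true. This model has polynomial size.

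Take equally many copies of each arm, with $B=\gamma N$. If the formula is satisfiable, the Chinese remainder theorem gives a time at which every living arm needs activation. Then $\mathrm{OPT}=\lfloor\gamma N\rfloor$. In the other case the demand never exceeds $B$, and $\mathrm{OPT}=N$. ∎

## 8. Arrivals and departures

We return to continuous time and consider the dynamic population of [3]. Arms arrive in state $s$ at Poisson rate $n\lambda(s)$, and the budget is $n\alpha$ with $\alpha>0$. The kernel $P$ is substochastic, with the missing mass representing departure. The initial population is finite.

We minimize a holding cost $c(s,a)>0$. We assume that departure is possible from every state under some policy. Then a shortest-path stationary policy $\sigma$ makes an arm depart in mean time at most some $\tau_0$, from every state. Define
$$\alpha_0=\min\{w\cdot z:\ z\ge0,\ \lambda+zQ=0\},$$
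$$c^*=\min\{c\cdot z:\ z\ge0,\ \lambda+zQ=0,\ w\cdot z\le\alpha\}.$$

**Theorem 5.**

(a) If $\alpha\le\alpha_0$, every policy has infinite average cost.

(b) If $\alpha>\alpha_0$, every policy has lower average cost at least $nc^*$. For all large $n$, an explicit time-periodic policy has upper average cost at most $nc^*+O(\sqrt{n\log n})$. It is stable: sampled once per period, the system is a Markov chain with a unique invariant law.

*Proof.* (a) LP duality gives $h$ with $\lambda\cdot h=\alpha_0$ and
$$h(s)\le w(s,a)+\sum_{s'}P(s'\mid s,a)h(s')\quad\text{for all pairs}.$$
The positive part of $h$ is also feasible, so we may take $h\ge0$.

Let $W$ be the sum of $h$ over the arms present. Its drift is at least $n(\alpha_0-\alpha)\ge0$. The function $\phi(W)=W+e^{-W}$ is convex and increasing on $[0,\infty)$. Keeping only the convexity gain from arrivals, its drift is at least $\gamma e^{-W}$, where
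$$\gamma=n\sum_s\lambda(s)\big(e^{-h(s)}-1+h(s)\big)>0.$$
By Jensen's inequality, $f(t)=\mathbb E\phi(W(t))$ satisfies $f'\ge\gamma e^{-f}$. So $f\to\infty$, and the mean population tends to infinity.

(b) *Lower bound.* Take a sequence of horizons $T$ along which the average cost converges to a finite lower limit. The mean population grows at a bounded rate and has integral $O(T)$ over $[0,T]$. It is therefore $o(T)$ at time $T$. So any limit of the time-averaged pair counts, divided by $n$, is feasible for the LP defining $c^*$.

*The policy.* Let $z^*$ and $z^\circ$ attain $c^*$ and $\alpha_0$. Put
$$z=(1-\varepsilon)z^*+\varepsilon z^\circ,\qquad \varepsilon=C_1\sqrt{\log n/n},$$
where $C_1$ is a large constant depending on the model. Let $\pi$ be the stationary policy with the action probabilities of $z$.

Divide time into slots of length $H=n^2$. Arms that arrive during a slot follow $\pi$. If their total weight would exceed $n\alpha-1$, an *alarm* occurs. These arms, and all further arrivals in the slot, are then kept passive.

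At the end of a slot, all its remaining arms join a *backlog*, which also contains the initial arms. Backlog arms are passive, except that one at a time, chosen by a fixed rule, is run under $\sigma$ until it departs. This policy respects the budget.

*Alarms are rare.* Consider an initially empty, unconstrained system in which every arrival follows $\pi$. At each time its pair counts are independent Poisson variables. Their means are at most $nz$, because $\bar z=\lambda+\bar zP_\pi$.

The mean weight is thus at most $n\alpha-n\varepsilon(\alpha-\alpha_0)$. By Bernstein's inequality, the weight exceeds $n\alpha-2$ with probability at most $n^{-50}$, if $C_1$ is large. An alarm requires an arrival or a tick at such a moment. By Cauchy–Schwarz, an alarm occurs in a given slot with probability $O(Hn\cdot n^{-25})\le n^{-20}$.

Let $J_k$ be the number of arms joining the backlog at the end of slot $k$. It is at most the final population of the unconstrained system, plus all arrivals of the slot if there was an alarm. Cauchy–Schwarz gives $\mathbb EJ_k^3=O(n^3)$. Moreover, $J_k$ is independent of the past and of the backlog's evolution during the slot.

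*The backlog is small.* Let $Z_k$ be its size at the start of slot $k$. Choose an integer $m=\Theta(n)$ with $\mathbb EJ_k\le m/4$. Removing $\min(Z_k,m)$ arms takes mean time at most $m\tau_0\le H/2$. Therefore
$$Z_{k+1}\le(Z_k-mI_k)^++J_k,$$
where $I_k$ is an indicator with conditional mean at least $1/2$ given the past. Put $\zeta_k=Z_k/m$. Expanding the cube gives
$$\mathbb E[\zeta_{k+1}^3-\zeta_k^3\mid\text{past}]\le-\tfrac12\zeta_k^2+O(1).$$
The empty state is reachable from every state, so Foster's criterion gives a unique invariant law. Summing the drift inequality shows that the long-run average of $\mathbb EZ_k^2$ is $O(n^2)$.

*Cost.* During slot $k$, the backlog accumulates conditional expected arm-time at most $\tau_0Z_k^2$. Its average cost is therefore $O(n^2/H)=O(1)$. Arms kept passive after an alarm contribute $o(1)$ before they join the backlog. Arms following $\pi$ contribute at most $n\,c\cdot z=nc^*+O(\sqrt{n\log n})$. ∎

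Verloop [3, Section 9] conjectured that her set $\Pi^*$ of LP-priority policies contains a stable policy. This fails even when the system can be stabilized.

**Proposition 6.** There is a two-state model with $\alpha>\alpha_0$ in which every policy in $\Pi^*$ is transient, for every $n$ divisible by 4.

*Proof.* Arms arrive in state 1 at rate $n$, activation has weight 1, and $\alpha=7/4$.

- In state 1, a passive arm stays. An active arm moves to state 2 at rate 1.
- In state 2, a passive arm returns to state 1 at rate 1 and departs at rate 1. An active arm departs at rate 2.

All costs are 1, except $c(2,1)=6$.

With $p=z(2,0)$, balance gives $z(1,1)=1+p$ and $z(2,1)=(1-p)/2$. The weight is $(3+p)/2$, so $\alpha_0=3/2$. The cost is $4-p+z(1,0)$, so the unique optimum has $p=1/2$ and $z(1,0)=0$. By [3, Definition 4.4], every policy in $\Pi^*$ gives state 1 priority over state 2.

While at least $7n/4$ arms are in state 1, they take the whole budget. State 2 is then an infinite-server queue fed at rate $7n/4$, and half its output returns to state 1. By the strong law of large numbers, under these saturated dynamics the state-1 population grows at rate
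$$n+\frac{7n}8-\frac{7n}4=\frac n8>0.$$
So from a large enough state-1 population, the system has positive probability of staying saturated and escaping to infinity. Such a population can be reached from every state through arrivals alone. ∎
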